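\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Si}{\mathfrak S}
\newcommand{\Ai}{\mathfrak A}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\Cl}{\mathcal C}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\sHH}{\operatorname{sHH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}

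\begin{document}

\title[Blocks determine their decomposition matrices]{Blocks of symmetric groups and their double covers determine their decomposition matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a $p$-block of a symmetric group with $p\geq 3$, or a spin $p$-block of a double cover of a symmetric or alternating group with $p\geq 5$. The defect is arbitrary. We prove that all generically separable lifts of $B$ have the same decomposition matrix, so that this matrix depends only on the category of $B$-modules in characteristic $p$. It follows that a symmetric group is determined by its group algebra over any field of odd characteristic. The proof uses the description of RoCK blocks by generalized Schur algebras.
\end{abstract}

\maketitle

\section{Introduction}

The decomposition matrix of a block is defined by means of a lift of the block to characteristic zero, and there is no evident way to read it off from the algebra in characteristic $p$. We show that for symmetric groups and their double covers the choice of the lift does not matter.

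Throughout, $\F$ is an algebraically closed field of odd characteristic $p$. A {\em lift} of a finite dimensional $\F$-algebra $A$ is an algebra $\La$, free of finite rank over a complete discrete valuation ring $R$ with residue field $\F$, together with an isomorphism $\F\otimes_R\La\cong A$. The fraction field $K$ of $R$ may have any characteristic. The lift is {\em separable} if $\bar K\otimes_R\La$ is semisimple. In that case, let $e_1,\dots,e_l\in\La$ lift representatives of the conjugacy classes of primitive idempotents of $A$. The {\em decomposition matrix} of $\La$ is
$$
D(\La):=(\dim e_\mu U)_{U,\mu},
$$
where $U$ runs over the irreducible $\bar K\otimes_R\La$-modules. We regard it as defined up to the order of its rows. Let $\tilde\Si_n$ and $\tilde\Ai_n$ denote double covers of the symmetric and alternating groups $\Si_n$ and $\Ai_n$.

\vspace{2mm}
\noindent{\bf Main Theorem.}
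{\em Let $B$ be one of the following:
\begin{enumerate}
\item[(a)] a block of $\F\Si_n$;
\item[(b)] a spin block of $\F\tilde\Si_n$ or $\F\tilde\Ai_n$, where $p\geq 5$;
\item[(c)] a block of an Iwahori--Hecke algebra of $\Si_n$ over $\F$ of quantum characteristic at least $3$.
\end{enumerate}
If an algebra $A$ is derived equivalent to $B$, then any two separable lifts of $A$ have the same decomposition matrix.}
\vspace{2mm}

This is a special case of Theorem~\ref{TMain}. Blocks of finite groups come with separable lifts, so we obtain the following two consequences.

\vspace{2mm}
\noindent{\bf Corollary A.}
{\em Let $B$ be as in {\rm (a)} or {\rm (b)}, and let $b$ be a block of $\F G$ for an arbitrary finite group $G$.
\begin{enumerate}
\item[(i)] If $b$ and $B$ are Morita equivalent over $\F$, they have the same decomposition matrix.
\item[(ii)] If $b$ and $B$ are derived equivalent over $\F$, there is a height preserving bijection with signs between their ordinary irreducible characters which identifies the lattices spanned by the projective characters.
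\end{enumerate}}

\vspace{2mm}
\noindent{\bf Corollary B.}
{\em Let $G$ be a finite group. If $\F G\cong\F\Si_n$, then $G\cong\Si_n$. If $n,p\geq5$ and $\F G\cong\F\tilde\Si_n$, then $G$ is one of the double covers of $\Si_n$.}
\vspace{2mm}

A modular group algebra does not determine the group in general \cite{GMR}. The closest earlier results on lifts known to us are those of Eisele \cite{Ei1,Ei2}. He proved uniqueness of lifts, subject to conditions on the center and the symmetrizing form, for blocks with dihedral defect groups and for $SL_2(p^f)$. We impose no condition on the lifts beyond separability. On the other hand, we do not claim that the lifts are isomorphic. The cases $p=2$, quantum characteristic $2$, and spin blocks for $p=3$ are not covered.

Our starting point is Kleshchev's dimension formula \cite{K1} and the theorem of \cite{K2} for which it was designed: a RoCK spin block is graded Morita equivalent to a generalized Schur algebra. The non-spin counterpart was conjectured by Turner \cite{Tu} and proved by Evseev and Kleshchev \cite{EK2}. In Section~\ref{SSchur} we show that these generalized Schur algebras have, in weight at least $2$, at most one infinitesimal deformation of negative degree, up to a scalar. In Section~\ref{SLifts} we show that every separable lift of such an algebra can be rescaled to a lift of the corresponding filtered deformation. In Section~\ref{SKLR} we identify this deformation with a product of blocks of smaller weight, for a Lie algebra of larger rank, and the theorem follows by induction. For this induction it is essential that \cite{EK2,K2} treat quiver Hecke (super)algebras of any rank, and not only those coming from groups.

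As an illustration, in \S\ref{SSRoCK} we read off the decomposition matrices of RoCK spin blocks of even parity and arbitrary defect from an explicit local lift.

\section{Lifts and filtered deformations}\label{SLifts}

\subsection{Determined algebras}
We call a finite dimensional $\F$-algebra {\em determined} if any two of its separable lifts, possibly over different rings, have the same decomposition matrix.

\begin{Lemma}\label{LDet}
\begin{enumerate}
\item[(i)] A product of determined algebras is determined.
\item[(ii)] An algebra derived equivalent to a determined algebra is determined.
\item[(iii)] A semisimple algebra is determined. So is an algebra whose Cartan matrix $(c_{\mu\nu})$ has $c_{\mu\mu}\in\{2,3\}$, $c_{\mu\nu}=1$ for $|\mu-\nu|=1$, and $c_{\mu\nu}=0$ for $|\mu-\nu|>1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) holds because central idempotents lift to central idempotents.

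(ii) Let $X$ be a tilting complex over $A$ with endomorphism algebra $A'$. Let $M$ be the invertible matrix expressing the classes of the indecomposable summands of $X$ in terms of the indecomposable projectives. If $\La$ is a separable lift of $A$, then by \cite{Ri} the complex $X$ lifts to a tilting complex over $\La$ whose endomorphism algebra $\La'$ is a lift of $A'$. Over $\bar K$, each isotypic component of this complex has cohomology in a single degree. So $\La'$ is separable, and
\begin{equation}\label{ESigns}
D(\La')\ \text{and}\ D(\La)M\ \text{agree up to the signs of their rows.}
\end{equation}
The rows of a decomposition matrix are non-negative, so $D(\La')$ determines $D(\La)$.

(iii) The Cartan matrix equals $D^{\mathrm t}D$ for $D=D(\La)$. In both cases this forces the entries of $D$ to be $0$ or $1$, and prescribes the sizes of the supports of the columns and of their pairwise intersections. No three supports meet, and $D$ has no zero row. This determines $D$.
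\end{proof}

\subsection{Filtered deformations}
We use the standard relation between deformations and Hochschild cohomology \cite{Ge,BG}. Let $A=\bigoplus_{i\geq0}A^i$ be a finite dimensional graded algebra with multiplication $m_0$. The space $\HH^2(A)$ is graded, and we write $\HH^2(A)_{<0}$ for its part of negative degree.

A {\em filtered deformation} of $A$ is an associative multiplication $m=m_0+m_1+m_2+\dots$ on the vector space $A$, where $m_j$ lowers degree by $j$. If $m\neq m_0$, the first non-zero $m_j$ with $j>0$ is a Hochschild cocycle. We call $m$ {\em essential} if this cocycle is not a coboundary.

\begin{Lemma}\label{LFilt}
Every filtered deformation is isomorphic to $A$ or to an essential one. If $\dim\HH^2(A)_{<0}\leq1$, then all essential filtered deformations are isomorphic.
\end{Lemma}
\begin{proof}
Let $g:A\to A$ be linear of degree $-j<0$. The change of basis $1+g$ does not alter $m_i$ for $i<j$, and alters $m_j$ by the coboundary of $\pm g$. Repeating this gives the first claim.

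Let $m,m'$ be essential. Their first terms of positive index have the same index $j_0$. Multiplying $A^i$ by $s^i$, with $s\in\F^\times$, multiplies $m_j$ by $s^j$. So we may assume that $m_{j_0}$ and $m'_{j_0}$ are cohomologous, and then that they are equal. If $m$ and $m'$ agree in all indices smaller than some $j>j_0$, then $m_j-m_j'$ is a cocycle by associativity. It is a coboundary by assumption, and so can be removed.
\end{proof}

\begin{Lemma}\label{LRescale}
Suppose $A^{>0}\neq0$, and let $\La$ be a separable lift of $A$. Then some essential filtered deformation of $A$ has a lift $\La_1$, over a finite extension $R_1$ of $R$, with $\bar K\otimes_{R_1}\La_1\cong\bar K\otimes_R\La$.
\end{Lemma}
\begin{proof}
Let $\pi$ be a uniformizer and $v$ the valuation of $R$. Lift a homogeneous basis of $A$ to a basis $\{x_a\}$ of $\La$, and give $x_a$ the degree of its image. The $R$-module $E$ of bilinear maps $\La\times\La\to\La$ is then graded. Let $\tilde m_0\in E$ be a lift of $m_0$ of degree $0$. Choose a graded complement $C$ to the space of coboundaries in $E/\pi E$, and lift it to a graded direct summand $\tilde C$ of $E$.

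Modulo $\pi^{r+1}$, a change of basis $1+\pi^rg$ with $r\geq1$ alters the multiplication $m$ of $\La$ by $\pi^r$ times the coboundary of $\pm g$. Since $R$ is complete, we can therefore choose the basis so that
$$
m\in\tilde m_0+\pi\tilde C.
$$
Write $m(x_a,x_b)=\sum_c\ga_{ab}^cx_c$, and put $j_{ab}^c:=\deg x_a+\deg x_b-\deg x_c$. Some $\ga_{ab}^c$ with $j_{ab}^c>0$ is non-zero, for otherwise the $x_a$ of positive degree would span a non-zero nilpotent ideal of $\bar K\otimes_R\La$. Choose a root $s$ of a power of $\pi$ with
$$
v(s)=-\min\{v(\ga_{ab}^c)/j_{ab}^c\mid j_{ab}^c>0\}<0,
$$
and let $R_1$ be obtained by adjoining a suitable root of $\pi$.

In the basis $\{s^{\deg x_a}x_a\}$ the structure constants are $s^{j_{ab}^c}\ga_{ab}^c$. Those with $j_{ab}^c<0$ lie in the maximal ideal of $R_1$, and those with $j_{ab}^c=0$ are unchanged. Those with $j_{ab}^c>0$ are integral, and at least one of them is a unit. So the new basis spans an $R_1$-algebra $\La_1$ whose reduction is a filtered deformation $m_0+m_1+\dots$, in which the $m_j$ with $j>0$ lie in $C$ and are not all zero. This deformation is essential. It has an identity element since $A$ does, and hence so does $\La_1$.
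\end{proof}

A {\em graded family} through $A$ is a graded $\F[t]$-algebra $\mathbf A$, with $\deg t>0$, which is free of finite rank over $\F[t]$ and satisfies $\mathbf A/t\mathbf A=A$. In a homogeneous basis, $\mathbf A_1:=\mathbf A/(t-1)\mathbf A$ is a filtered deformation of $A$.

Idempotents of degree $0$ lift from $A$ to $\mathbf A$, so graded projective modules lift. Taking endomorphisms of a lifted projective generator, we get a graded family through any algebra graded Morita equivalent to $A$, and its fiber at $t=1$ is Morita equivalent to $\mathbf A_1$. These remarks apply also to algebras with components of negative degree.

\begin{Proposition}\label{PKey}
Let $T$ be a non-negatively graded finite dimensional algebra with $T^{>0}\neq0$ and $\dim\HH^2(T)_{<0}\leq1$. Let $\mathbf T$ be a graded family through $T$. If\, $\mathbf T_1$ is determined, then so is $T$.
\end{Proposition}
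\begin{proof}
Let $\La,\La'$ be separable lifts of $T$, and let $N$ be larger than all entries of $D(\La)$ and $D(\La')$. Choose the primitive idempotents $e_1,\dots,e_l\in T$ in degree $0$, and set
$$
A:=\End_T\Big(\bigoplus_{\mu=1}^l(Te_\mu)^{\oplus N^\mu}\Big)^{\mathrm{op}}.
$$
This algebra satisfies the same assumptions as $T$. It lies in a graded family $\mathbf A$ with $\mathbf A_1$ determined, by Lemma~\ref{LDet}(ii).

The same construction applied to $\La$ gives a separable lift of $A$. Its irreducible modules over $\bar K$ have dimensions $\sum_\mu D(\La)_{U,\mu}N^\mu$. By Lemmas~\ref{LFilt} and~\ref{LRescale}, or trivially if $\mathbf A_1\cong A$, these are also the dimensions for a separable lift of $\mathbf A_1$. The same applies to $\La'$. Since $\mathbf A_1$ is determined, the two multisets of dimensions coincide. Their expansions in base $N$ give $D(\La)=D(\La')$.
\end{proof}

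\section{Deformations of generalized Schur algebras}\label{SSchur}

\subsection{Zigzag superalgebras}
Let $\Gamma$ be a path with vertices $0,1,\dots,\ell-1$, where $\ell\geq2$, either by itself ({\em type~A}) or with a loop attached at $0$ ({\em type~T}). Replace each edge of the path by two opposite arrows, and the loop by one arrow $u$. The {\em zigzag superalgebra} $Z$ is the quotient of the path algebra by the following relations: paths of length $3$ vanish; paths of length $2$ with distinct end points vanish; cycles of length $2$ at the same vertex are equal.

We grade $Z=Z^0\oplus Z^1\oplus Z^2$ by path length, and declare the arrows odd. In type~T this is the Brauer tree superalgebra $\mathsf A_\ell$ of \cite{K2}, with degrees halved. The algebra $Z$ has an even symmetrizing form of degree $-2$. Its minimal relations are quadratic, except in type~A with $\ell=2$, where they are the two paths of length $3$.

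We write $\si$ for the parity automorphism of a superalgebra, $M_\theta$ for a bimodule $M$ twisted on one side by an automorphism $\theta$, and $\sHH$ for Hochschild (co)homology formed with the super sign rule.

\begin{Lemma}\label{LZ}
Let $b\in\{0,1,2\}$ and $\theta\in\{1,\si\}$.
\begin{enumerate}
\item[(i)] $\sHH_b(Z,Z_\theta)$ lives in degrees $\leq b+2$, and $\sHH^b(Z,Z_\theta)$ in degrees $\geq-b$.
\item[(ii)] $\sHH^0(Z)_0=\F$, $\sHH^1(Z)_{-1}=0$ and $\dim\sHH^2(Z)_{-2}\leq1$.
\item[(iii)] In type~T, $\sHH^b(Z,Z_\si)_{-b}=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The first three terms of the minimal bimodule resolution are generated by the vertices, the arrows and the minimal relations. A cubic relation joins distinct vertices $i,j$, and $e_iZe_j$ lies in degree $1$. This gives (i).

A $0$-cocycle of degree $0$ has the form $\sum\la_je_j$. The arrows force $\la_j=\la_{j+1}$ if $\theta=1$. If $\theta=\si$ they force $\la_j=-\la_{j+1}$, and the loop forces $\la_0=0$.

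A $1$-cocycle of degree $-1$ sends $u$ to $\la e_0$ and the other arrows to $0$. Applying it to a relation $ua=0$ gives $\la=0$.

A $2$-cocycle of degree $-2$ gives a square-zero extension of $Z$ by $\eps Z_\theta$. Suppose $Z$ is quadratic. In the extension, paths of length $2$ with distinct end points still vanish. At each vertex $j$ lying on two edges, the two cycles differ by $\la_j\eps e_j$, and the scalars $\la_j$ determine the class. If $a,a'$ are the arrows joining two such vertices $j,j+1$, computing $aa'a$ in two ways gives $\la_j=\pm\la_{j+1}$. So the class depends on at most one parameter. In type~T with $\theta=\si$, the equality $u^2u=uu^2$ gives $\la_0\eps u=\la_0u\eps=-\la_0\eps u$, so the class is zero. Finally, in type~A with $\ell=2$ and $\theta=1$ we have $aa'a=\la\eps a$ and $a'aa'=\la'\eps a'$, and $aa'aa'$ shows that $\la=\la'$.
\end{proof}

\subsection{Wreath products}
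Let $\Cl_0=\F$, and let $\Cl_1$ be the Clifford superalgebra of rank one, placed in degree $0$. For the rest of this section we fix $d\geq2$ and $\ka\in\{0,1\}$, with $\ka=0$ in type~A. Let $W:=Z^{\otimes d}\rtimes\Si_d$ be the wreath superproduct, and $W_\ka:=W\otimes\Cl_\ka$.

\begin{Lemma}\label{LW}
As an ordinary graded algebra, $W_\ka$ satisfies $\dim\HH^2(W_\ka)_{<0}\leq1$.
\end{Lemma}
\begin{proof}
For even cochains, the ordinary and the super differentials agree. An odd ordinary cochain with values in $W$ is, up to signs, an odd super cochain with values in $W_\si$. Moreover, $W\otimes\Cl_1$ is the skew group algebra $W\rtimes\langle\si\rangle$. Therefore $\HH^2(W_\ka)$ embeds in
$$
\sHH^2(W)_{\bar0}\oplus\sHH^2(W,W_\si).
$$
In type~A the automorphism $\si$ is inner, so it acts trivially on $\HH^2(W)$, and only the first summand is needed.

Put $Y:=Z^{\otimes d}$. For $\theta\in\{1,\si\}$ we use the degree preserving spectral sequence \cite{St}
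$$
H^a\Big(\Si_d,\ \bigoplus_{g\in\Si_d}\sHH^b(Y,(Yg)_\theta)\Big)\ \Longrightarrow\ \sHH^{a+b}(W,W_\theta),
$$
and examine the terms with $b\leq2$.

Let $g\neq1$ have $c\leq d-1$ cycles. By Frobenius duality, $\sHH^b(Y,(Yg)_\theta)_i$ is dual to the degree $2d-i$ part of $\sHH_b(Y,(Yg^{-1})_{\theta'})$ for some $\theta'\in\{1,\si\}$. As in \cite{EO}, this homology is a tensor product over the cycles of $g$. A cycle of length $k$ contributes the cyclic derived tensor product over $Z$ of $k$ copies of $Z_{\theta'}$, which is $\sHH_*(Z,Z_{\theta'^k})$. By Lemma~\ref{LZ}(i), a non-zero class has $2d-i\leq2c+b\leq2d$. So $g$ contributes nothing of negative degree.

For $g=1$ we use the K\"unneth formula. If $\theta=\si$ in type~T, all degrees are at least $d-b\geq0$ by Lemma~\ref{LZ}(i),(iii). If $\theta=1$, then by Lemma~\ref{LZ}(i),(ii) the even part of negative degree vanishes for $b\leq1$. For $b=2$ it is zero or the natural permutation module $\F^d$, whose space of invariants has dimension $1$.
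\end{proof}

\subsection{A presentation of the generalized Schur algebra}\label{SSPres}
Fix $m\geq d+2$, and set
$$
\g:=M_m(Z),\qquad \g_0:=M_m(Z^0),\qquad \n:=M_m(Z^1\oplus Z^2).
$$
We recall the generalized Schur algebra $T=T^Z(m,d)$ from \cite{EK1,KM}. Write $\Gamma^d$ for the $\Si_d$-invariants in the $d$th super tensor power, and $*$ for the shuffle product. Over $\Z$, $T$ is the subalgebra of $\Gamma^d\g$ spanned by the elements $z_1*\dots*z_k*x$ with $z_i\in\n$ and $x\in\Gamma^{d-k}\g_0$. Over $\F$ it is defined by extension of scalars. Thus
$$
T=\bigoplus_{k=0}^dN_k,\qquad N_k\cong\Sym^k\n\otimes\Gamma^{d-k}\g_0,
$$
where $\Sym$ is the supersymmetric power. The algebra $T$ inherits a non-negative grading from $Z$. Its degree zero part $T^0=N_0$ is a product of tensor products of classical Schur algebras.

A {\em letter} is a pair $\al=(r,j)$ with $1\leq r\leq m$ and $j$ a vertex, called the color of $\al$. Then $\g_0$ has a basis of matrix units $E_{\al\be}$, with $\al,\be$ of the same color. Similarly, $\n$ has a basis of elements $z_{\al\be}$, where $z$ is an arrow or a cycle joining the colors of $\al$ and $\be$. For a multiset $\mu$ of letters, let $\xi_\mu\in\Gamma^{|\mu|}\g_0$ be the corresponding weight idempotent.

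Suppose that $w=\xi_\mu w\in T^Z(m,d-1)$ and $\al'\notin\mu$. Only one factor on the right lies in row $\al'$, so the product rule for shuffles gives
\begin{align}
(z_{\al\al'}*\xi_\mu)(E_{\al'\be}*w)&=z_{\al\be}*w,\label{E1}\\
(z_{\al\al'}*\xi_\mu)(z'_{\al'\be}*w)&=(zz')_{\al\be}*w.\label{E2}
\end{align}

Presentations of related categories by webs are given in \cite{DKMZ}. We need a bound on the degrees of the relations.

\begin{Lemma}\label{LPres}
The algebra $T$ is the quotient of the tensor algebra of $T^1$ over $T^0$ by an ideal generated in degrees at most $4$.
\end{Lemma}
\begin{proof}
The subspaces $N_0\oplus\dots\oplus N_k$ form an algebra filtration of $T$. The associated graded algebra $N=\bigoplus_kN_k$ is the generalized Schur algebra obtained by declaring all products in $\n$ to be zero. By (\ref{E1}), $N$ is generated by $N_0$ and $N_1$. We claim that $N$ is quadratic over $N_0$.

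Let $\tilde N$ be the quotient of the tensor algebra of $N_1$ over $N_0$ by the kernel of $N_1\otimes_{N_0}N_1\to N_2$. Suppose that $\tilde N_k=N_k$ for some $k\geq2$. By (\ref{E1}), $\tilde N_{k+1}$ is spanned by the products $(z_{\al\al'}*\xi_\mu)v$, where $\al'\notin\mu$ and $v\in\xi_{\mu+\al'}N_k$ is a basis element. Exactly one factor of $v$ lies in row $\al'$.

If this factor is in $\n$, then $v=z'_{\al'\be}*w=(z'_{\al'\be'}*\xi_\mu)(E_{\be'\be}*w)$ for an unused letter $\be'$. The product $(z_{\al\al'}*\xi_\mu)(z'_{\al'\be'}*\xi_\mu)$ is zero in $N_2$ by (\ref{E2}). So $\tilde N_{k+1}$ is spanned by the remaining products
$$
[z_{\al\be}\mid w]:=(z_{\al\al'}*\xi_\mu)(E_{\al'\be}*w).
$$
These do not depend on the choice of $\al'\notin\mu$, as one sees by inserting $E_{\al'\al''}*\xi_\mu$.

Now let $w=\xi_\mu w$ with $|\mu|=d-2$, and take distinct letters $\al',\ga'$ of the appropriate colors outside $\mu+\al+\ga$. Two applications of (\ref{E1}) give
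\begin{align*}
[z_{\al\be}\mid z'_{\ga\de}*w]
&=(z_{\al\al'}*\xi_{\mu+\ga})(z'_{\ga\ga'}*\xi_{\mu+\al'})(E_{\al'\be}*E_{\ga'\de}*w)\\
&=(z_{\al\al'}*z'_{\ga\ga'}*\xi_\mu)(E_{\al'\be}*E_{\ga'\de}*w).
\end{align*}
The last expression is supersymmetric in $z_{\al\be}$ and $z'_{\ga\de}$. So $\tilde N_{k+1}$ is a quotient of $\Sym^{k+1}\n\otimes\Gamma^{d-k-1}\g_0$, and the claim follows. (For $k=d$ only products of the first kind occur, and $\tilde N_{d+1}=0$.)

It follows that $T$ is generated over $T^0$ by the bimodule $N_1$, subject to relations which express elements of $N_1\otimes_{T^0}N_1$ as elements of $N_0\oplus N_1$. As $N_1$ lies in degrees $1$ and $2$, these relations have degree at most $4$. By (\ref{E2}), the degree $2$ part of $N_1$ is contained in $T^1T^1$, so the generators of degree $2$ can be eliminated.
\end{proof}

\subsection{Restriction to the wreath product}
Let
$$
f:=\sum_{j_1,\dots,j_d}\xi_{(1,j_1)+\dots+(d,j_d)}\in T^0.
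$$
Then $fTf\cong W$, see \cite{EK1,KM}.

\begin{Lemma}\label{Lf}
\begin{enumerate}
\item[(i)] $fT^1=W^1\cdot fT^0$.
\item[(ii)] If $0\neq x\in T^i$ with $i\leq3$, then $fT^0xT^0f\neq0$.
\item[(iii)] Every $W^0$-bimodule map $fT^0\otimes_\F T^0f\to W^0$ has the form $a\otimes b\mapsto ayb$ for a unique $y\in T^0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Apply (\ref{E1}), choosing $\al'$ with the same first coordinate as $\al$.

(ii) A basis element of degree at most $3$ contains at most one cycle, so no factorials arise, and $T^i$ embeds in $\g^{\otimes d}$. Regard $x$ as a matrix with a non-zero entry in row $(\al_1,\dots,\al_d)$ and column $(\be_1,\dots,\be_d)$. Let $\bar\al_r$ and $\bar\be_r$ be the letters with first coordinate $r$ and the colors of $\al_r$ and $\be_r$. Then this entry is also an entry of
$$
(E_{\bar\al_1\al_1}*\dots*E_{\bar\al_d\al_d})\,x\,(E_{\be_1\bar\be_1}*\dots*E_{\be_d\bar\be_d})\in fT^0xT^0f.
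$$

(iii) By Schur--Weyl duality and the self-duality of tensor space \cite{Gr}, we have $T^0=\End_{W^0}(T^0f)$ and $T^0f\cong\Hom_{W^0}(fT^0,W^0)$.
\end{proof}

\begin{Theorem}\label{THH}
For $d\geq2$ we have $\dim\HH^2(T\otimes\Cl_\ka)_{<0}\leq1$.
\end{Theorem}
\begin{proof}
Lemmas~\ref{LPres} and~\ref{Lf} carry over to $T\otimes\Cl_\ka$ and $W_\ka$, so we omit $\ka$ from the notation. By Lemma~\ref{LW}, it suffices to show that the restriction map $\HH^2(T)_{-j}\to\HH^2(W)_{-j}$ is injective for $j>0$.

Let $\mathbf T$ be a graded deformation of $T$ over $\F[\eps]/(\eps^2)$ with $\deg\eps=j$. Then $\mathbf T^0=T^0$. Suppose we are given a graded trivialization $f\mathbf Tf=W\oplus\eps W$.

We first lift $T^1$ to a $T^0$-subbimodule of $\mathbf T^1$, compatibly with the trivialization. If $j\geq2$, then $\mathbf T^1=T^1$. If $j=1$, let $\rho:f\mathbf T^1f\to W^0$ be the coefficient of $\eps$. By Lemma~\ref{Lf}(iii), for $x\in\mathbf T^1$ there is a unique $\tilde\rho(x)\in T^0$ with
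$$
a\tilde\rho(x)b=\rho(axb)\qquad(a\in fT^0,\ b\in T^0f).
$$
The map $\tilde\rho$ is a bimodule map which extends $\rho$ and sends $\eps y$ to $y$. Its kernel is the required lift.

We thus obtain a homomorphism from the tensor algebra $\mathsf T$ of $T^1$ over $T^0$ to $\mathbf T$. On the ideal $\mathcal R:=\ker(\mathsf T\to T)$ it has the form $\eps\varphi$, where $\varphi:\mathcal R\to T$ is a bimodule map of degree $-j$. By Lemma~\ref{Lf}(i), the algebra $f\mathsf Tf$ is generated by $W^0$ and $W^1$. These map into the subalgebra $W\subset f\mathbf Tf$, so $\varphi(f\mathcal Rf)=0$.

If $r\in\mathcal R$ is homogeneous of degree at most $4$, then $\varphi(r)$ has degree at most $3$ and $fT^0\varphi(r)T^0f=0$. Hence $\varphi(r)=0$ by Lemma~\ref{Lf}(ii), and $\varphi=0$ by Lemma~\ref{LPres}. So $\mathsf T\to\mathbf T$ factors through $T$, and $\mathbf T$ is trivial.
\end{proof}

\section{Cyclotomic quiver Hecke superalgebras}\label{SKLR}

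\subsection{The two families}\label{SSFam}
We consider the following Lie types. In each case $Q_{j,i}(v,u)=Q_{i,j}(u,v)$, and $Q_{i,j}=1$ for distinct non-adjacent vertices.
\begin{itemize}
\item Type $A_{h-1}^{(1)}$ with $h\geq3$. Here $I=\Z/h$, all vertices are even, and $Q_{i,i+1}=v-u$.
\item Type $A_{h-1}^{(2)}$ with $h=2\ell+1\geq5$. Here $I=\{0,\dots,\ell\}$ and only the vertex $0$ is odd. We take $Q_{0,1}=Q_{\ell-1,\ell}=v-u^2$, and $Q_{i,i+1}=v-u$ for $0<i<\ell-1$.
\end{itemize}
No relation between $h$ and $p$ is assumed. Let $H_\theta=R_\theta^{\La_0}$ be the corresponding cyclotomic quiver Hecke superalgebra over $\F$, see \cite{KKT,KKO}. It is non-zero exactly when $\theta=\La_0-w\La_0+d\de$ for an element $w$ of the Weyl group and some $d\geq0$, where $\de$ is the null root. The integer $d$ is unique, and is called the {\em weight} of $H_\theta$. We use the following known results.

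\begin{Theorem}\label{TKnown}
\begin{enumerate}
\item[(i)] {\rm\cite{CR,BK2,ELV}} In a fixed Lie type, any two superalgebras $H_\theta$ of the same weight are derived equivalent via a complex of superbimodules.
\item[(ii)] {\rm\cite[Theorem A]{EK2}, \cite[Theorem B]{K2}} For each $d$ there is a RoCK block $H_\theta$ of weight $d$, and it is graded Morita equivalent to $T^Z(m,d)$ for all $m\geq d$. In type $A_{h-1}^{(1)}$ the graph $\Gamma$ has type~A and $h-1$ vertices. In type $A_{2\ell}^{(2)}$ it has type~T and $\ell$ vertices, the degrees are doubled, and the equivalence is a superequivalence.
\item[(iii)] {\rm\cite{BK1,KKT}} A block of $\F\Si_n$, or of a Hecke algebra of quantum characteristic $h\geq3$, is isomorphic to some $H_\theta$ of type $A^{(1)}_{h-1}$, where $h=p$ in the group case. For $p\geq5$, a spin superblock of $\F\tilde\Si_n$ is Morita superequivalent to $H_\theta$ or $H_\theta\otimes\Cl_1$ for some $\theta$ in type $A^{(2)}_{p-1}$.
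\end{enumerate}
\end{Theorem}

\subsection{Multiplying the rank}
Graded deformations of the polynomials $Q_{i,j}$ are studied by Evseev and Mathas \cite{EM}. Passing to generalized eigenspaces to obtain a covering quiver is called unfurling by Webster \cite{We}. In the super case we follow the method of \cite{KKT}.

\begin{Proposition}\label{PUnfurl}
Let $H_\theta$ have weight $d$. There is a graded family of superalgebras $\mathbf H$ through $H_\theta$ such that $\mathbf H_1$ is a product of superalgebras, each Morita superequivalent to $H'_{\theta'}$ or $H'_{\theta'}\otimes\Cl_1$. Here $H'_{\theta'}$ belongs to the same family as $H_\theta$, with $h$ replaced by $ph$, and has weight at most $d/p$.
\end{Proposition}
\begin{proof}
Define $\mathbf H$ over $\F[t]$ by changing a single polynomial:
$$
Q_{h-1,0}=v-u-t\ \text{ in type }A^{(1)}_{h-1},\qquad
Q_{\ell-1,\ell}=v-(u-t)^2\ \text{ in type }A^{(2)}_{2\ell}.
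$$
The relations are homogeneous if $\deg t=2$ and $\deg t=4$, respectively. By \cite[Theorem 4.5]{KK} and \cite[Theorem 8.7]{KKO}, which allow graded ground rings, $\mathbf H$ is free of finite rank over $\F[t]$. From now on we set $t=1$.

\smallskip
{\em Step 1: the Hecke--Clifford form.}
By \cite[Theorem 3.13]{KKT}, up to Morita superequivalence and a factor $\Cl_1$, we may pass to the quiver Hecke--Clifford superalgebra. We recall its description from \cite[Theorem 3.8]{KKT}. Let $J$ consist of two copies of each even vertex and one copy of each odd vertex, and let $c$ be the involution exchanging the copies. The $Q_{i,j}$ give polynomials $\tilde Q_{i,j}$ for $i,j\in J$, by rescaling the variables by fourth roots of unity, with $\tilde Q_{i,j}=0$ for $j\in\{i,ci\}$. Put
$$
P_{i,j}(u,v):=\tilde Q_{i,j}(u,v)-\frac{\de_{i,j}}{(u-v)^2}-\frac{\de_{ci,j}}{(u+v)^2}.
$$
Then $P_{i,j}(u,v)=P_{j,i}(v,u)=P_{ci,j}(-u,v)$.

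Let $n$ be the height of $\theta$. Let $\mathcal A$ be generated by commuting variables $y_1,\dots,y_n$, idempotents $e(\nu)$ for $\nu\in J^n$, and Clifford generators $c_1,\dots,c_n$, where conjugation by $c_r$ changes $y_r$ to $-y_r$ and $\nu_r$ to $c\nu_r$. Invert the elements $y_r^2-y_s^2$ for $r\neq s$. Then adjoin elements $s_1,\dots,s_{n-1}$ which permute the generators of $\mathcal A$, satisfy the braid relations, and satisfy
$$
s_r^2e(\nu)=P_{\nu_r,\nu_{r+1}}(y_r,y_{r+1})e(\nu).
$$
The Hecke--Clifford superalgebra is the subalgebra generated by $\mathcal A$ and the elements $s_r+f_r$. Here, with fixed signs, $f_r$ is the sum of the terms $\pm(y_r-y_{r+1})^{-1}e(\nu)$ with $\nu_r=\nu_{r+1}$ and the terms $\pm(y_r+y_{r+1})^{-1}c_rc_{r+1}e(\nu)$ with $\nu_r=c\nu_{r+1}$. The cyclotomic relations say that $y_1=0$ and that $\nu_1$ lies over $0$.

\smallskip
{\em Step 2: the covering graph.}
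The cyclotomic quotient is finite dimensional. So we may refine the $e(\nu)$ according to the generalized eigenvalues of the $y_r$, and replace $\mathcal A$ by the corresponding completion $\hat{\mathcal A}$. The new index set is $J\times\F$, with the involution $(j,b)\mapsto(cj,-b)$. We label its orbits by pairs $(i,a)\in I\times\F$, where $a$ is the eigenvalue in $\mathbf H_1$ of $y_r$ if $i$ is even, and of $y_r^2$ if $i$ is odd. The only fixed point is the one labeled $(0,0)$ in type $A^{(2)}_{2\ell}$.

Join two distinct orbits if $P$ vanishes at the corresponding point. If $\nu_r$ and $\nu_{r+1}$ lie in distinct orbits which are not joined, then $s_r$ gives an invertible intertwiner on $e(\nu)$ in the completed algebra. So if $\nu$ has an entry outside the connected component of $(0,0)$, the first such entry can be moved to the front, and $e(\nu)=0$ in the cyclotomic quotient. It remains to consider this component.

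In type $A^{(1)}_{h-1}$ the edges join $(i,a)$ to $(i+1,a)$ for $i\neq h-1$, and $(h-1,a)$ to $(0,a+1)$. The component is a cycle of length $ph$. In the coordinates $y'=y-a$, every edge has the equation $v'=u'$.

In type $A^{(2)}_{2\ell}$ the edges join $(i,a)$ to $(i+1,a)$ for $i<\ell-1$, and $(\ell-1,a)$ to $(\ell,(a-1)^2)$. Since
$$
P_{0,0}(u,v)=-2(u^2+v^2)/(u^2-v^2)^2,
$$
there is also an edge from $(0,a)$ to $(0,-a)$ for $a\neq0$. So the component is the path which for $k=0,1,2,\dots$ runs through
$$
(0,-2k),\dots,(\ell-1,-2k),\ (\ell,(2k+1)^2),\ (\ell-1,2k+2),\dots,(0,2k+2),
$$
and which stops at $(\ell,0)$ when $2k+1=p$. It has $L+1$ vertices, where $2L+1=ph$.

Along every edge but the first and the last, the zero locus of $P$ is smooth and transversal to both axes. Choosing local coordinates $y'$ one after another along the path, starting with $y'=y$, we can make the equations of these edges $v'=u'$. The first and the last edges then have the equation $v'=u'^2$. We choose the coordinates so that the involution sends $y'$ to $-y'$.

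In both cases we have obtained the datum of \S\ref{SSFam} for $ph$. Let $P'$ and $f'_r$ be its functions, written in the coordinates $y'$. Then $U:=P/P'$ is a unit at every point.

\smallskip
{\em Step 3: rescaling.}
Since $p\neq2$, we can choose a square root $G$ of $U$ with the same symmetries as $U$. On the diagonal $u=v$ of a pair of equal indices we have $U=(dy'/dy)^2$, and we choose the sign so that $G=dy'/dy$ there. Let $G_r:=\sum_\nu G_{\nu_r,\nu_{r+1}}(y_r,y_{r+1})e(\nu)$ and $s_r':=G_r^{-1}s_r$. The elements $s_r'$ permute the generators of $\hat{\mathcal A}$ and satisfy the braid relations, and their squares are given by $P'$. Moreover,
$$
s_r+f_r=G_r(s_r'+f_r')+(f_r-G_rf_r').
$$
The last term has no pole along $y_r=y_{r+1}$ by the choice of $G$, and none along $y_r=-y_{r+1}$ by symmetry under $c_r$. So it lies in $\hat{\mathcal A}$. Hence the two completed Hecke--Clifford superalgebras coincide. The cyclotomic relations correspond, and \cite[Theorem 3.13]{KKT} gives the required description of $\mathbf H_1$.

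\smallskip
{\em Step 4: weights.}
The projection $(i,a)\mapsto i$ sends each $\theta'$ which occurs to $\theta$, and sends the null root $\de'$ to $p\de$. Write $\theta'=\rho'+d'\de'$, where $H'_{\rho'}$ has weight $0$, and let $\rho$ be the image of $\rho'$. By Steps 1--3 for $\rho$, the graded family through $H_\rho$ has a non-zero fiber at $t=1$, so $H_\rho\neq0$. As $\theta=\rho+pd'\de$, we get $d\geq pd'$.
\end{proof}

\section{The main results}

\subsection{Proof of the Main Theorem}

\begin{Theorem}\label{TMain}
The algebras $H_\theta$ of type $A^{(1)}_{h-1}$ with $h\geq3$, and the algebras $H_\theta$ and $H_\theta\otimes\Cl_1$ of type $A^{(2)}_{h-1}$ with $h\geq5$, are determined.
\end{Theorem}
\begin{proof}
We use induction on the weight $d$, for all $h$ at once. In type $A^{(1)}_{h-1}$ the superalgebra $H_\theta$ is purely even, so $H_\theta\otimes\Cl_1\cong H_\theta\times H_\theta$ as algebras, and we need only consider $\ka=0$. By Theorem~\ref{TKnown}(i),(ii) and Lemma~\ref{LDet}(ii), we may assume that $H_\theta$ is RoCK. It then suffices to prove that $T\otimes\Cl_\ka$ is determined, where $T=T^Z(d+2,d)$.

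If $d=0$, this algebra is semisimple. If $d=1$, it is Morita equivalent to $Z\otimes\Cl_\ka$. In type~T, the algebra $Z\otimes\Cl_1$ is the zigzag algebra of type~A with $2\ell$ vertices. So Lemma~\ref{LDet}(iii) applies whenever $d\leq1$.

Let $d\geq2$. Proposition~\ref{PUnfurl} gives a graded family through $H_\theta\otimes\Cl_\ka$, and hence one through $T\otimes\Cl_\ka$. Its fiber at $t=1$ is Morita equivalent to a product of algebras $H'_{\theta'}\otimes\Cl_{\ka'}$ of weight smaller than $d$. This fiber is determined by induction and Lemma~\ref{LDet}(i),(ii). Now apply Theorem~\ref{THH} and Proposition~\ref{PKey}.
\end{proof}

A spin superblock $\mathcal B$ of $\F\tilde\Si_n$ with $n\geq2$ contains an odd unit, so $\mathcal B_{\bar0}$ is Morita equivalent to $\mathcal B\otimes\Cl_1$. The spin blocks of $\F\tilde\Si_n$ and $\F\tilde\Ai_n$ are the algebras $\mathcal B$ and $\mathcal B_{\bar0}$, except in defect zero, where there is nothing to prove. The Main Theorem therefore follows from Theorems~\ref{TMain} and~\ref{TKnown}(iii) and Lemma~\ref{LDet}(ii).

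\subsection{Proofs of the corollaries}
Let $\mathcal O$ be the ring of Witt vectors of $\F$. Each block of $\F G$ has a separable lift which is a block of $\mathcal OG$, and the matrix $D$ of this lift is the usual decomposition matrix.

By the Main Theorem and (\ref{ESigns}), a derived equivalence between $b$ and $B$ gives an invertible integer matrix $M$ such that $D_b$ and $D_BM$ agree up to the order and the signs of the rows. For a Morita equivalence, $M$ is a permutation matrix. This proves Corollary~A, apart from the claim about heights. For that, note that the Cartan matrices have the same elementary divisors, so the defect groups have the same order. The matrices of contributions $D(D^{\mathrm t}D)^{-1}D^{\mathrm t}$ agree up to signs, and their $p$-adic valuations determine the heights by a theorem of Brauer \cite[Chapter 3]{Na}.

In Corollary~B, the two group algebras have irreducible modules of the same dimensions, and the same decomposition matrix by Corollary~A(i). So $\C G\cong\C\Si_n$ or $\C G\cong\C\tilde\Si_n$, respectively. In the first case $G\cong\Si_n$ by Tong-Viet's theorem \cite{TV}. In the second case $G$ is a double cover of $\Si_n$ by the main theorem of \cite{BNOT}.

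\subsection{RoCK spin blocks}\label{SSRoCK}
The Main Theorem allows us to compute a decomposition matrix from any convenient lift. We illustrate this for RoCK spin blocks. Their decomposition numbers were found for abelian defect in \cite{FKM}, and a description for arbitrary defect was announced in \cite{K3}.

Let $p=2\ell+1\geq5$. Let $x_0,\dots,x_{\ell-1}$ be sets of $m\geq d$ variables, and let $x_\ell$ be empty. Let $\underline\la=(\la^{(0)},\dots,\la^{(\ell)})$ be a multipartition of $d$ such that $\la^{(0)}$ is strict with $k$ parts. In terms of Schur's $P$-functions and Schur functions, set
$$
\Phi_{\underline\la}:=2^{\lfloor k/2\rfloor}\,\mathsf P_{\la^{(0)}}(x_0)\prod_{i=1}^\ell\Big(\sum_\nu\mathsf s_{\la^{(i)}/\nu}(x_{i-1})\,\mathsf s_{\nu'}(x_i)\Big).
$$
For a partition $\mu$, let $\mathsf l_\mu$ be the character of the irreducible $GL_m(\F)$-module of highest weight $\mu$.

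\begin{Corollary}
Let $B$ be a RoCK spin block of $\F\tilde\Si_n$ of weight $d\geq1$ and of even parity in the sense of \cite{K2}. The rows of the decomposition matrix of $B$ are the coefficient vectors of the functions $\Phi_{\underline\la}$ in the basis of products $\prod_{j=0}^{\ell-1}\mathsf l_{\mu^{(j)}}(x_j)$. Each vector is taken once if $k$ is even, and twice if $k$ is odd.
\end{Corollary}
\begin{proof}
By \cite[Theorem A]{K2}, $B$ is Morita equivalent to $T=T^Z(m,d)$ with $\Gamma$ of type~T. The irreducible $T$-modules are those of $T^0$, and their characters are the products in the statement.

Let $K$ be the fraction field of $\mathcal O$. Consider the superalgebra
$$
Z_K:=K[u]/(u^2-p)\times M_{1|1}(K)^{\ell-1}\times K,
$$
with factors numbered $0,\dots,\ell$ and $u$ odd. Let $e_j$ be the sum of the last diagonal idempotent of factor $j$ and the first diagonal idempotent of factor $j+1$, where the two outer factors contribute their identity elements. As arrows take $u$, and the elements $E_{12}$ and $(-1)^jpE_{21}$ of factor $j$ for $0<j<\ell$. Two cycles at the same vertex $j$ differ by $\pm pe_j$. So these elements generate an $\mathcal O$-order $Z_{\mathcal O}$ which lifts $Z$.

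The construction of \S\ref{SSPres}, with $\n$ replaced by the matrices over the span of the arrows and of one cycle at each vertex, gives a lift of $T$, see \cite{KM}. Its generic fiber $\Gamma^dM_m(Z_K)$ is a product of tensor products of Schur superalgebras for $Q(m)$, $GL(m|m)$ and $GL(m)$, and so is separable. By the theorems of Sergeev and Berele--Regev \cite[Chapter 3]{CW}, its irreducible supermodules are labeled by the $\underline\la$. For even $k$, the supermodule is irreducible as a module and has character $\Phi_{\underline\la}$. For odd $k$, it is a sum of two non-isomorphic irreducible modules, each with character $\Phi_{\underline\la}$. The result now follows from the Main Theorem.
\end{proof}

\end{document}
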